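\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\multi}{{\underline{\eta}}}
\newcommand{\mzeta}{{\underline{\zeta}}}
\newcommand{\sq}{\,\dot{\sqcup}\,}
\newcommand{\CC}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\MM}{\mathcal M}
\newcommand{\BB}{\mathcal B}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ssm}{ssm}
\DeclareMathOperator{\mS}{mS}
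\DeclareMathOperator{\mC}{mC}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\ds}{ds}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\coker}{coker}

\title[Motivic classes of multisingularity loci]{Motivic classes of multisingularity loci and the denominators of the Master Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Structure Theorem of Koncki and Rim\'anyi writes the generating series of the Segre--Schwartz--MacPherson classes of multisingularity loci as the exponential of a linear series with rational coefficients. We lift it to motivic Chern classes, for all multisingularities and all finite stable maps of positive relative dimension. In the lift the exponential is plethystic and every coefficient is an integer. As an application, we determine the exact denominator of the Master Series in every degree and every relative dimension. In relative dimension one it is the $n$th Todd denominator divided by $n!$. This sequence matches the denominators of the N\o rlund numbers as far as the series has been computed, and departs from them in the next degree.
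\end{abstract}

\maketitle

\section{Introduction}

\subsection{Multisingularity loci}
Fix $l\ge1$. Let $\CC_l$ be the class of finite, locally stable morphisms $f:M\to N$ of smooth complex varieties with $\dim N=\dim M+l$. The {\em singularity} of $f$ at a point is the isomorphism class of the local algebra of the fibre there. A {\em multisingularity} $\multi=\eta_1^{a_1}\cdots\eta_k^{a_k}$ is a finite multiset of singularities, possibly empty. We put $|\Aut(\multi)|=\prod a_i!$ and $t^\multi=\prod t_{\eta_i}^{a_i}$.

The target locus $\Sigma^T_\multi(f)\subset N$ consists of the points whose preimages have exactly the singularities $\multi$. Thus $\Sigma^T_\varnothing(f)$ is the complement of the image. For $\eta\in\multi$, the source locus $\Sigma^S_{\eta,\multi}(f)\subset M$ consists of the points of type $\eta$ above $\Sigma^T_\multi(f)$.

\subsection{SSM--Thom polynomials}
Let $T_f=f^*TN-TM$, $c_i=c_i(T_f)$ and $s_\lambda=f_*(\prod c_{\lambda_i})$. Kazarian \cite{Ka} found that the fundamental classes of multisingularity loci are governed by universal polynomials in these classes. Ohmoto \cite{O3} proved the target version using Hilbert schemes and algebraic cobordism; he also obtained versions in cobordism and K-theory, with rational coefficients. For multiple points see also \cite{Kl,BSz}.

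Following a conjecture of Ohmoto \cite{O2}, Koncki and Rim\'anyi \cite{KR} studied the Segre--Schwartz--MacPherson (SSM) classes of these loci. Assuming that universal series for them exist, they proved the Structure Theorem
\begin{equation}\label{eq:KR}
\sum_\multi \ssm(\Sigma^T_\multi(f))\,t^\multi=\exp\bigg(\sum_\multi\frac{S_\multi(f)}{|\Aut(\multi)|}\,t^\multi\bigg),
\end{equation}
where each $S_\multi$ is a rational linear series in the $s_\lambda$. They computed these series by interpolation within Mather's nice range; see also \cite{La}. The term $S_\varnothing$ is their {\em Master Series}. For $l=1$ it is
\[
S_\varnothing=-s_\varnothing+\tfrac12s_1+\tfrac16(7s_2-2s_{11})+\tfrac14(4s_3-5s_{21}+s_{111})+\cdots .
\]
They observed that for $|\lambda|=n\le14$ the denominator is that of the N\o rlund number $\int_0^1x(x+1)\cdots(x+n-1)\,dx$, and they left the origin of these denominators open.

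\subsection{The motivic Structure Theorem}
We replace the SSM class by the motivic Segre class $\mS$. This is the motivic Chern class of \cite{BSY} divided by that of the ambient variety, which we expand in $z=-1/y$. We replace $c_i$ and $s_\lambda$ by their K-theoretic counterparts $\gamma_i$ and $\sigma_\lambda=f_!(\prod\gamma_{\lambda_i})$, see Section~\ref{s:classes}. Let
\[
\Exp(x)=\exp\Big(\sum_{k\ge1}\frac{\psi^k(x)}k\Big),\qquad \psi^k(z)=z^k,\quad \psi^k(t_\eta)=t_\eta^k,
\]
where $\psi^k$ acts on K-theory as the Adams operation. The inverse of $\Exp$ is denoted by $\Log$.

\begin{thm}[Motivic Structure Theorem]\label{thm:A}
For every multisingularity $\multi$ there is a unique series $K_\multi=\sum_\lambda k_{\multi,\lambda}\sigma_\lambda$, with $k_{\multi,\lambda}\in z\ZZ[[z]]$, such that for every $f\in\CC_l$
\begin{equation}\label{eq:main}
\boxed{\ \sum_\multi \mS(\Sigma^T_\multi(f))\,t^\multi=\Exp\bigg(\sum_\multi K_\multi(f)\,t^\multi\bigg)\ }
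\end{equation}
in $K(N)_\QQ[[z,t]]$. Moreover, for every singularity $\eta$ there is a unique $R_\eta\in\ZZ[[z,t,\gamma_1,\gamma_2,\dots]]$ such that
\[
\sum_\mzeta\mS(\Sigma^S_{\eta,\eta\mzeta}(f))\,t^\mzeta=R_\eta(f)\cdot f^*\Exp\bigg(\sum_\multi K_\multi(f)\,t^\multi\bigg).
\]
\end{thm}

No existence hypothesis and no bound on dimensions is needed. Formula \eqref{eq:KR} is the leading term of \eqref{eq:main} at $z=1$ (Corollary~\ref{cor:ssm}), so the Master Series is defined in all degrees. For example, let $M\subset N$ be a smooth divisor and $L=\OO(M)$. Then
\[
\mS(N\setminus M)=\frac{1-z}{1-zL}=\Exp\big(z(L-1)\big),\qquad\text{whereas}\qquad S_\varnothing(f)=-\log(1+c_1(L)).
\]

\subsection{The Master Series}
The integrality in Theorem~\ref{thm:A} explains the denominators. Let $\ds_p(n)$ be the sum of the base $p$ digits of $n$. For a prime $p$ and $D\ge l$, let $e_p(D)$ be the largest $e\ge0$ for which some integer $a$ satisfies
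\begin{equation}\label{eq:ep}
a\ge l-1,\qquad p^ea\le D-1,\qquad \ds_p(a)+e(p-1)\le\ds_p(D-1).
\end{equation}
For $e=0$ one can take $a=D-1$. The degree of $s_\lambda$ is $l+|\lambda|$.

\begin{thm}[Denominators]\label{thm:B}
Let $l\ge1$.
\begin{enumerate}
\item For every $D\ge l$, the least common denominator of the coefficients in the degree $D$ part of $S_\varnothing$ is exactly $\prod_pp^{e_p(D)}$.
\item For nonempty $\multi=\eta_1^{a_1}\cdots\eta_k^{a_k}$, all coefficients of $S_\multi$ are integers divisible by $|\Aut(\multi)|/\gcd(a_1,\dots,a_k)$.
\end{enumerate}
\end{thm}

Let $h_n=\prod_pp^{\lfloor n/(p-1)\rfloor}$ be the denominator of the $n$th Todd polynomial \cite{Hi}. For $l=1$ and $l=2$ the best choices in \eqref{eq:ep} are $a=0$ and $a=1$, respectively. Legendre's formula gives the following.

\begin{cor}
The part of $S_\varnothing$ with $|\lambda|=n$ has denominator $h_n/n!$ for $l=1$, and $h_n/(n+1)!$ for $l=2$.
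\end{cor}

For $l=1$ and $n=0,\dots,15$ these numbers are
\[
1,\ 2,\ 6,\ 4,\ 30,\ 12,\ 84,\ 24,\ 90,\ 20,\ 132,\ 24,\ 5460,\ 840,\ 360,\ \mathbf{48}.
\]
The first fifteen agree with the computation in \cite{KR}. The N\o rlund number for $n=15$ is $5362709743125/16$, so the N\o rlund pattern fails in the first degree that was not computed. That the two numerical sequences separate at $n=15$ is recorded in \cite[A091137]{OEIS}.

\begin{rem}
The universal series in Theorem~\ref{thm:A} are integral, but we prove the identities only modulo torsion in K-theory. We do not obtain a closed formula for the numerators of $S_\varnothing$.
\end{rem}

\subsection{Methods}
We pass to Hilbert schemes as in \cite{O3}, and construct universal series by residual intersection, in the spirit of Kleiman's iteration \cite{Kl}. The disjoint union argument and the model for our test maps come from \cite{Ka,KR}. Integrality comes from Okounkov's factorization lemma \cite{Ok,Re}. The upper bound in Theorem~\ref{thm:B} is a recursion of Dwork type. The lower bound is a computation modulo $p$ which ends with a power sum of the kind studied by Carlitz.

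\subsection{Conventions}
Varieties are quasi-projective and may be reducible. Chow rings have rational coefficients, except in Section~\ref{s:lower}. We identify $K(N)_\QQ$ with $\CH^\bullet(N)$ by the Chern character, so $\psi^k$ acts by $k^D$ in degree $D$. The degree $D$ part of a class is denoted by $|_D$. Any one coefficient of \eqref{eq:main} involves finitely many singularities, so we fix a finite set $X$ of singularities and use only these. We write $V=\C^m$ and $r=m+l$.

\section{Characteristic classes}\label{s:classes}

\subsection{The motivic Segre class}
The transformation $\mC_y$ of \cite{BSY} is defined on the Grothendieck group $K_0(\Var/N)$. It commutes with proper push-forward and external products, and it sends the identity of a smooth $N$ to $\lambda_y(T^*N)$. Put
\[
q=\frac1z,\qquad u=\frac z{1-z},\qquad \mS(Y\to N)=\frac{\mC_{-q}(Y\to N)}{\lambda_{-q}(T^*N)} .
\]
The class $\mS$ commutes with smooth pull-back. Note that $\ZZ[[u]]=\ZZ[[z]]$.

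Let $g:\bar Y\to N$ be proper, with $\bar Y$ smooth, and let $Y$ be the complement of a simple normal crossing (snc) divisor $E$. Restricting forms to the strata of $E$ gives the standard formula
\begin{equation}\label{eq:log}
\mC_{-q}(Y\to N)=g_!\big(\lambda_{-q}(\Omega^1_{\bar Y}(\log E))\otimes\OO(-E)\big).
\end{equation}
If $E$ is empty, Riemann--Roch gives
\begin{equation}\label{eq:Phi}
\mS(Y\to N)=g_*\Phi(T_g),\qquad \Phi(x)=\frac{1-e^{-x}}{x(1-qe^{-x})}=\frac{-u\,(1-e^{-x})/x}{1-(1+u)(1-e^{-x})},
\end{equation}
where $\Phi$ also denotes the associated multiplicative class.

\begin{lemma}\label{lem:u}
Suppose that $\dim Y\le\dim N-c$ with $c\ge0$. Then $\mS(Y\to N)|_D$ is a polynomial in $u$ of degree at most $D$, divisible by $u^c$. If $Y\subset N$, its coefficient of $(-u)^D$ is $\ssm(Y)|_D$.
\end{lemma}
\begin{proof}
The class of $Y$ is a combination of proper maps $g$ from smooth varieties of dimension at most $\dim Y$. In $\Phi(x)/(-u)$ the coefficient of $x^i$ is a polynomial in $u$ with leading term $u^i$. So the top terms of \eqref{eq:Phi} give $g_*(1/c(T_g))$, which is the SSM class of the constructible function $g_*1$.
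\end{proof}

\subsection{Landweber--Novikov classes}
For a vector bundle with Chern roots $x_j$, let $\gamma_i$ be the $i$th elementary symmetric function of the classes $\xi_j=1-e^{-x_j}$. Extend this to virtual bundles by the Whitney formula. Put $\gamma_\lambda=\prod\gamma_{\lambda_i}(T_f)$ and $\sigma_\lambda=f_!\gamma_\lambda$. By Riemann--Roch, $\sigma_\lambda$ is a universal linear series in the variables $s$, with lowest term $s_\lambda$. Explicitly, for large $m$ we may represent
\begin{equation}\label{eq:rep}
s_\lambda\quad\text{by}\quad x_1\cdots x_r\,e_\lambda(x),\qquad\text{and then}\qquad \sigma_\lambda\quad\text{by}\quad \xi_1\cdots\xi_r\,e_\lambda(\xi).
\end{equation}
Here $e_\lambda$ is a product of elementary symmetric polynomials. In this representation $\psi^k$ is $k^{-m}$ times the substitution $\xi_j\mapsto1-(1-\xi_j)^k$.

\subsection{Disjoint union}
For $f:M\to N$ and $g:M'\to N'$ in $\CC_l$, the map
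\[
f\sq g:(M\times N')\sqcup(N\times M')\to N\times N'
\]
is in $\CC_l$ \cite{KR}. Its classes $s_\lambda$ are $s_\lambda(f)\times1+1\times s_\lambda(g)$, and its classes $c_i$ on $M\times N'$ are those of $f$. Its multisingularity at $(y,y')$ is the union of those of $f$ at $y$ and of $g$ at $y'$.

\section{Stable maps}

\subsection{Versal subvarieties}
We use Mather's criterion \cite[Ch.~3--4]{MNB}: a finite map $f$ is locally stable if and only if $T_yN\to H^0(M_y,\coker df)$ is onto for every $y$. Here $M_y$ is the scheme-theoretic fibre.

\begin{df}
Let $M\subset N\times V$ be a smooth closed subvariety of codimension $r$, finite over the smooth variety $N$, with normal bundle $\nu$. It is {\em versal} if $T_yN\to H^0(M_y,\nu)$ is onto for every $y$.
\end{df}

Since $\coker df$ is the quotient of $\nu$ by the image of $V\otimes\OO_M$, the projection $f:M\to N$ then lies in $\CC_l$. Also $c(\nu)=c(T_f)$.

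\begin{lemma}\label{lem:versal}
Let $f\in\CC_l$. For every sufficiently large $m$ there is a smooth map $N'\to N$ such that $M'=M\times_NN'$ embeds as a versal subvariety of $N'\times V$. It can be chosen so that the pull-backs to $\CH^\bullet(N')$ and $\CH^\bullet(M')$ are injective.
\end{lemma}
\begin{proof}
By Jouanolou's trick we may assume that $N$ is affine. Let $P\subset\OO(M)$ be a finite dimensional subspace generating $\OO(M)$ as an $\OO(N)$-module, and let $m\ge\dim P$. Let $N'\subset N\times(P\otimes V)$ be the open set of pairs $(y,\phi)$ such that $\phi:M\to V$ embeds $M_y$. It contains a slice $N\times\{\phi_0\}$, which gives injectivity. The maps $\phi$ embed $M'$ in $N'\times V$. The directions $P\otimes V$ cover the image of $V\otimes\OO(M_y)$ in $H^0(M_y,\nu)$, and $T_yN$ covers the quotient by Mather's criterion.
\end{proof}

Let $M$ be versal, and let $Z\subset P\times\PP^m$ be a flat family of subschemes of length $d$ over a variety $P$. As $M$ is closed in $N\times\PP^m$, we have a closed subscheme
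\[
M_P=\{(y,b)\in N\times P:\ Z_b\subset M_y\}.
\]
We also write it as $M_Z$. Local equations of $M$ give $dr$ local equations of $M_Z$. Their derivative along $N$ is the surjection $T_yN\to H^0(Z_b,\nu)$. Hence {\em $M_Z$ is smooth over $P$, of codimension $dr$ in $N\times P$}, and its normal bundle $\nu^Z$ has fibres $H^0(Z_b,\nu)$. The assignment $P\mapsto M_P$ is additive in $P$.

\subsection{Test maps}
Let $m\ge1$, and let $w_1,\dots,w_m$ be the coordinates of $V$. Fix positive integers $\delta_1,\dots,\delta_m$. Consider the torus with basic characters $\alpha_1,\dots,\alpha_m,x_1,\dots,x_l$. It acts on $V$ with weights $\alpha_i$, and on $B=\C^r$ with weights $\delta_1\alpha_1,\dots,\delta_m\alpha_m,x_1,\dots,x_l$. Let $\Gamma$ be the space of polynomial maps $\phi:V\to B$ with
\[
\deg(\phi_i-w_i^{\delta_i})<\delta_i\quad(i\le m),\qquad \deg\phi_i<\delta_1+\dots+\delta_m\quad(i>m).
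\]
It is a representation of the torus, with origin $(w_1^{\delta_1},\dots,w_m^{\delta_m},0,\dots,0)$. The variety $\MM=\{(\phi,v):\phi(v)=0\}$ is an affine space, and the {\em test map} $F:\MM\to\Gamma$ is finite. Equivariantly,
\begin{equation}\label{eq:test}
c_i=c_i(B-V),\qquad s_\lambda=\frac{\eu(B)}{\eu(V)}\,c_\lambda(B-V).
\end{equation}

\begin{lemma}\label{lem:test}
Let $k\ge1$ and let all $\delta_i\ge k^{m+1}$. Then $\MM$ is versal over an invariant open set $\Gamma^\circ$ whose complement has codimension at least $k$.
\end{lemma}
\begin{proof}
Versality is an open condition. Polynomials of degree less than $d$ surject onto the functions on any subscheme of length at most $d$. So at a non-versal $\phi$ there are either $k$ distinct zeros, or a zero of local length greater than $k^m$. The first condition has codimension at least $kr-km\ge k$.

The second condition defines a closed set, invariant under a one-parameter subgroup which contracts $\Gamma$ to the origin. Consider the $k$-dimensional subspace
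\[
\phi_i=w_i^{\delta_i}+\sum_{j<k}a_jw_i^j\quad(i\le m),\qquad\phi_i=0\quad(i>m).
\]
For $a\neq0$ the roots of $\phi_i$, $i\le m$, have multiplicity at most $k$. Indeed $\phi_i$ has at most $k+1$ terms, and its order at $0$ is less than $k$. So our closed set meets this subspace only at the origin, and it has codimension at least $k$.
\end{proof}

Borel constructions of $F$ over $\Gamma^\circ$ lie in $\CC_l$. Thus, in any prescribed range of degrees, an identity valid on $\CC_l$ holds in $\QQ[\alpha,x]$ for all test maps with large $\delta_i$. In particular we recover the following statement from the appendix of \cite{KR}.

\begin{lemma}\label{lem:unique}
A polynomial in the $c_i$ and $s_\lambda$ which vanishes on all of $\CC_l$ is zero.
\end{lemma}
\begin{proof}
A polynomial in the $c_i$ which vanishes on the test maps vanishes at $c(B-V)$ for arbitrary weights of $B$, by Zariski density. Taking $m$ large shows that it is zero. By \eqref{eq:test} the same holds for a linear form in the $s_\lambda$.

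Now let the polynomial have degree $k$ in the variables $s$. Take test maps $F_0,\dots,F_k$ with independent tori. Evaluate on the $F_0$-component of the disjoint union of $F_0$ and the $F_i$, $i\in I$. Take the alternating sum over $I\subset\{1,\dots,k\}$. The result is the polarization of the part of $s$-degree $k$. It is a polynomial in $c(F_0)$ and is linear in each $s(F_i)$, so it is zero by the first paragraph.
\end{proof}

The polynomials of a given degree form a finite dimensional space. So finitely many maps suffice to detect them.

\section{Thom polynomials for motivic Segre classes}\label{s:exist}

\begin{pro}\label{pro:exist}
There is a unique series $W$ over $\QQ[u][[t]]$, linear in the $s_\lambda$, such that $\Theta=\exp W$ satisfies
\[
\Theta(f)=\sum_\multi\mS(\Sigma^T_\multi(f))\,t^\multi\qquad\text{for all }f\in\CC_l .
\]
The part $W|_D$ is divisible by $u$ and has degree at most $D$ in $u$. For every $\eta$ there is a unique series $R_\eta$ in the $c_i$, over $\QQ[u][[t]]$, such that $\sum_\mzeta\mS(\Sigma^S_{\eta,\eta\mzeta}(f))\,t^\mzeta=R_\eta(f)\,f^*\Theta(f)$.
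\end{pro}

On series whose degree $D$ part has degree at most $D$ in $u$, taking the coefficient of $(-u)^D$ in each degree $D$ is a ring homomorphism. So Lemma~\ref{lem:u} gives the following.

\begin{cor}\label{cor:ssm}
Formula \eqref{eq:KR} holds on $\CC_l$, where $S_\multi|_D/|\Aut(\multi)|$ is the coefficient of $(-u)^Dt^\multi$ in $W|_D$.
\end{cor}

\subsection{A sieve}\label{s:sieve}
Let $\mm\subset\OO_{V,0}$ be the maximal ideal. For $\eta\in X$ and $k\ge0$ consider chains of ideals
\[
I_0\supsetneq I_1\supsetneq\dots\supsetneq I_k\supseteq\mm I_0,\qquad \OO_{V,0}/I_0\ \text{ of type }\eta .
\]
The ideals $I_0$ form at most one orbit under coordinate changes, and the chains form a finite union of flag bundles over this orbit. To a chain we attach the punctual subscheme defined by $I_k$ and the {\em weight} $t_\eta$. Let $O^+$ and $O^-$ be the smooth varieties of all chains with $k$ even and odd, respectively. We add to $O^-$ one extra point, carrying the ideal $\mm$ and the weight $1$.

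For $j\ge0$ let $O_j$ be the disjoint union of $O^+$ and $j$ copies of $O^-$. Let $U_n(j)$ be the smooth variety of unordered $n$-tuples $(v_i,o_i)\in V\times O_j$ with distinct $v_i$. A tuple is weighted by the product of its weights. It determines a subscheme of $V$, by translating the subscheme of $o_i$ to $v_i$.

Sorting tuples by the copies of $O^-$ that they use shows that $[U_n(j)]\in K_0(\Var/\Hilb(V))[t]$ is a combination of the $\binom ji$, $i\le n$, with coefficients independent of $j$. We define $[U_n(-1)]$ by putting $j=-1$ in this expression.

\begin{lemma}\label{lem:sieve}
For a versal $M\subset N\times V$ we have
\[
\sum_\multi[\Sigma^T_\multi]\,t^\multi=\sum_{n\ge0}[M_{U_n(-1)}]\quad\in K_0(\Var/N)[t].
\]
The $n$th term is supported in codimension at least $nl$.
\end{lemma}
\begin{proof}
For a weighted variety $Y\to M$, consider the constructible set of pairs consisting of $y\in N$ and a lift of the finite set $f^{-1}(y)$ to $Y$. Let $\Nm(Y)$ be its weighted class over $N$; compare the power structure of \cite{GLM}. It depends only on the piecewise isomorphism class of $Y$ over $M$. As above, $\Nm(Y\sqcup jY')$ is a combination of the $\binom ji$.

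Let $\Sigma\to M$ be the disjoint union of the loci of points of type $\eta\in X$, with weights $t_\eta$. The left side of the lemma is $\Nm(\Sigma)$. Put $M^\pm=M_{V\times O^\pm}$. We claim that, piecewise over $M$,
\begin{equation}\label{eq:pieces}
M\sqcup M^+\cong\Sigma\sqcup M^- .
\end{equation}
The copy of $M$ on the left comes from the extra point of $O^-$ on the right. Any other point of $M^\pm$ is a point $(y,v)\in M$ together with a chain such that $J\subset I_k$. Here $J$ is the ideal of $M_y$ at $v$, translated to the origin. If $J+\mm I_0\ne I_0$, then appending the ideal $J+\mm I_0$ to the chain, or deleting it if it is already there, is an involution which changes the parity of $k$. Otherwise $J=I_0$ by Nakayama's lemma, and $k=0$. These remaining points form $\Sigma$, which proves \eqref{eq:pieces}.

It follows that for all $j\ge0$
\[
\sum_n[M_{U_n(j)}]=\Nm(M\sqcup M^+\sqcup jM^-)=\Nm(\Sigma\sqcup(j+1)M^-).
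\]
Both sides are finite combinations of binomial coefficients, so we may put $j=-1$. Finally, the incidence variety of $n$ distinct reduced points has dimension $\dim N+nm-nr=\dim N-nl$.
\end{proof}

The same proof gives a source version. Add to each tuple a distinguished pair $(v_0,o_0)$, where $v_0$ differs from the other $v_i$ and $o_0$ is a chain for $\eta$. Count it with the sign $(-1)^k$ and weight $1$, and map to $M$ by $(y,v_0)$. Apply $\Nm$ to the other points of the fibre. This expresses $\sum_\mzeta[\Sigma^S_{\eta,\eta\mzeta}]\,t^\mzeta$ in $K_0(\Var/M)[t]$, and again the $n$th term is supported in codimension at least $nl$.

\subsection{Residual intersection}
\begin{lemma}\label{lem:residual}
Let $P$ be smooth and projective, and let $Z\subset P\times\PP^m$ be a flat family of length $d$. Let $a\in\CH^\bullet(P)$, and let $\varphi$ be a polynomial in Chern classes. There is a polynomial in the $s_\lambda$ whose value, for every versal $M\subset N\times V$, is the push-forward to $N$ of $a\,\varphi(\nu^Z)\cap[M_Z]$. If a section of $Z\to P$ is given, the push-forward to $M$ along this section is likewise a polynomial in the $c_i$ and $s_\lambda$.
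\end{lemma}
\begin{proof}
We may assume that $P$ is connected. The scheme of full flags of subschemes of $Z$ is projective and surjective over $P$. So, after replacing $P$ by a smooth generically finite cover, we have flat families $\varnothing=Z_0\subset Z_1\subset\dots\subset Z_d=Z$. We can take $Z_1$ to be the given section, if there is one.

The kernel of $\OO_{Z_i}\to\OO_{Z_{i-1}}$ is a line bundle $L_i$ on the graph of a map $v_i:P\to\PP^m$. Write also $v_i$ for $(y,b)\mapsto(y,v_i(b))$. The bundle $\nu^Z$ has a filtration with quotients $v_i^*\nu\otimes L_i$. It therefore suffices to treat the classes $a\prod_ic_{\lambda_i}(v_i^*\nu)\cap[M_Z]$, where the $\lambda_i$ are partitions.

We use induction on $d$. For $d=0$ the push-forward is a constant. For the source statement we start at $d=1$. There the push-forward is $c_{\lambda_1}(\nu)$ times the restriction of $v_{1*}a$ to $V$, and this restriction is a constant.

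Put $Z'=Z_{d-1}$, $v=v_d$ and $L=L_d$. Evaluation at $v$ gives a map $\epsilon:L\to\OO_P$. It vanishes exactly where $v$ equals some $v_i$ with $i<d$. On $M_{Z'}$, a local equation $g$ of $M$ restricts to a section $\bar g$ of $L$, and $g(v)=\epsilon\bar g$. The sections $\bar g$ cut out $M_Z$, which has codimension $r$ in $M_{Z'}$.

If $\epsilon=0$, then $v=v_i$ for some $i<d$. The $\bar g$ form a section of $v^*\nu\otimes L$, so $[M_Z]=c_r(v_i^*\nu\otimes L)\cap[M_{Z'}]$. The induction hypothesis applies.

Otherwise $\epsilon$ vanishes on a Cartier divisor $E$, with preimage $E'\subset M_{Z'}$. Then $M_Z$ is the residual scheme to $E'$ in $v^{-1}(M)\subset M_{Z'}$. Let $\iota:M\to N\times\PP^m$ be the inclusion. The residual intersection theorem \cite[Thm.~9.2]{Fu} says that, in the Chow group of $v^{-1}(M)$,
\[
\iota^![M_{Z'}]=[M_Z]+\Big(\frac{c(v^*\nu)}{1+E}\Big)\Big|_{r-1}\cap[E'].
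\]
Cap with $c_{\lambda_d}(v^*\nu)$ and push forward to $M_{Z'}$. The left side becomes $v^*\iota_*c_{\lambda_d}(\nu)$. As $M$ misses the hyperplane at infinity, the hyperplane class kills $\iota_*c_{\lambda_d}(\nu)$. The projective bundle formula then gives
\[
\iota_*c_{\lambda_d}(\nu)=s_{\lambda_d}\times[\mathrm{pt}].
\]
So the left side is covered by the induction hypothesis. So is the last term: $[E']$ is the flat pull-back of $[E]$, and on a resolution of each component of $E$ we have $v=v_i$ for some $i<d$.
\end{proof}

\subsection{Proof of Proposition \ref{pro:exist}}
The group $K_0(\Var/\Hilb^d(\PP^m))$ is generated by smooth projective varieties $P$. For these, $M_P$ is smooth and proper over $N$. By \eqref{eq:Phi}, $\mS(M_P\to N)$ is the push-forward of $\Phi(\nu^Z)/\Phi(TP)$.

In degree $D$ only the terms $n\le D/l$ of Lemma~\ref{lem:sieve} contribute. So for each $m$, Lemma~\ref{lem:residual} gives a polynomial in the $s_\lambda$, over $\QQ[u^{\pm1},t]$, which computes the degree $D$ part of $\sum\mS(\Sigma^T_\multi)\,t^\multi$ for all versal subvarieties of $N\times\C^m$. By Lemma~\ref{lem:versal} it is valid for any given $f\in\CC_l$ once $m$ is large. Since finitely many maps detect polynomials of degree $D$, it is independent of $m$ for large $m$. These polynomials form the series $\Theta$.

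Lemmas~\ref{lem:u} and~\ref{lem:unique} show that $(\Theta-1)|_D$ is a polynomial in $u$ of degree at most $D$, divisible by $u$. Hence $W=\log\Theta$ is defined and has the same property. We now use the argument of \cite{Ka,KR}. Evaluating on $f\sq f$ and restricting to the diagonal gives $\Theta(2s)=\Theta(s)^2$. Thus $W(2s)=2W(s)$, and $W$ is linear.

The source versions of Lemmas~\ref{lem:sieve} and~\ref{lem:residual} give, in the same way, a series $\Theta^S(c,s)$ over $\QQ[u][[t]]$ for the source loci. Evaluating on $f\sq f$ and restricting to the graph of $f$ gives $\Theta^S(c,2s)=\Theta^S(c,s)\Theta(s)$. So $R_\eta=\Theta^S/\Theta$ does not depend on $s$. Uniqueness follows from Lemma~\ref{lem:unique}. \qed

\section{Proof of the motivic Structure Theorem}\label{s:structure}

Let $\mu$ be the M\"obius function. Since $W$ is divisible by $z$, the linear series
\[
K=\Log\Theta=\sum_{k\ge1}\frac{\mu(k)}k\,\psi^kW=\sum_\multi K_\multi t^\multi
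\]
is well defined, with coefficients in $z\QQ[[z]]$. It satisfies \eqref{eq:main}, and it is unique by Lemma~\ref{lem:unique}. We must show that its coefficients in the basis $\sigma_\lambda$ are integers.

\subsection{A local formula}
Let $\TT=(\C^*)^{m+r}$ act on $V$ and $B=\C^r$ with independent weights $\alpha_i$ and $\beta_i$. Let $U$ be a component of $U_n(j)$, with subschemes of length $d$. The variety $O_j$ has an equivariant projective completion $\bar O_j$. Take the closure of $U$ in $\Sym^n(V\times\bar O_j)\times\Hilb^d(V)$ and resolve it equivariantly. We obtain a smooth $\bar U\supset U$ with snc boundary $E$. It is proper over $\Sym^nV$ and over $\Hilb^d(V)$.

Let $\BB$ be the bundle on $\bar U$ with fibres $B\otimes H^0(\OO_Z)$. Define the equivariant Euler characteristic
\[
I(U)=\chi\Big(\bar U,\ \lambda_{-q}(\Omega^1(\log E))\otimes\OO(-E)\otimes\frac{\lambda_{-1}(\BB^*)}{\lambda_{-q}(\BB^*)}\Big),
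\]
using the expansion
\begin{equation}\label{eq:expand}
\frac{\lambda_{-1}(\BB^*)}{\lambda_{-q}(\BB^*)}=z^{dr}\,\lambda_{-1}(\BB)\sum_{c\ge0}z^c\Sym^c\BB .
\end{equation}
Each coefficient of $I(U)$ is the character of a finitely generated $\OO(\Sym^nV)$-module, or a difference of two such. So it is a rational function on $\TT$ whose denominator involves only $\alpha$. We expand it into homogeneous terms in $(\alpha,\beta)$. These terms lie in $\QQ(\alpha)[\beta]$.

Let $I_j$ be the weighted sum of $I(U)$ over all $n$ and all components of $U_n(j)$. The order of $I(U)$ in $z$ is at least $dr-\dim U$. Each point of weight $1$ contributes $l\ge1$ to this bound. Hence each coefficient of $z^at^\multi$ in $I_j$ involves a bounded range of $n$, and is a polynomial in $j$. Moreover $I_j|_{t=0}=1+O(z)$, so $\Log I_j$ is defined, and its coefficients are also polynomials in $j$. This defines $I_{-1}$.

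\begin{lemma}\label{lem:local}
The series $I_{-1}$ is obtained from $\Theta$ by the substitution \eqref{eq:test}.
\end{lemma}
\begin{proof}
Both sides have homogeneous terms in $\QQ(\alpha)[\beta]$. So it suffices to compare them, in a given range of degrees, for $\beta=(\delta_1\alpha_1,\dots,\delta_m\alpha_m,x_1,\dots,x_l)$ with all $\delta_i$ large.

The tautological section of $\BB$ on $\Gamma\times\bar U$ has zero scheme $\MM_{\bar U}$, which is proper over $\Gamma$. Represent the factor $\lambda_{-1}(\BB^*)$ by the Koszul complex of this section. The integrand of $I(U)$ then pushes forward to an equivariant K-class on $\Gamma$. By base change its restriction to the origin is $I(U)$.

Over $\Gamma^\circ$, the variety $\MM_{\bar U}$ is smooth over $\bar U$. Its logarithmic cotangent bundle has class $\Omega^1(\log E)+T^*\Gamma-\BB^*$. By \eqref{eq:log}, our K-class restricts to $\mS(\MM_U\to\Gamma^\circ)$. All constructions in Lemma~\ref{lem:sieve} are equivariant, so that lemma holds for the Borel constructions of $F$. Now apply Lemma~\ref{lem:test} and Proposition~\ref{pro:exist}.
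\end{proof}

\subsection{Target integrality}
\begin{lemma}\label{lem:int}
The coefficients of $\lambda_{-1}(V^*)\Log I_{-1}$ lie in the representation ring $R(\TT)$.
\end{lemma}
\begin{proof}
A polynomial in $j$ which takes values in a given subgroup for all $j\ge0$ does so for $j=-1$ too. So it is enough to treat $I_j$ with $j\ge0$. Let $\rho:\bar U\to\Sym^nV$ be the projection, and put
\[
\FF_n=\bigoplus_{U\subset U_n(j)}\ \bigoplus_{i,a,b,c}R^i\rho_*\big(\Omega^a(\log E)(-E)\otimes\Lambda^b\BB\otimes\Sym^c\BB\big).
\]
Give each summand the parity $i+a+b$, and the weight $z^{dr-a+c}$ times the weight of $U$. By \eqref{eq:expand} we have $I_j=\sum_n\chi(\FF_n)$.

We use the following fact. Let $h:\bar U'\to\bar U$ be a projective morphism of smooth varieties with snc boundaries $E'$ and $E$, which is an isomorphism between their complements. Then pull-back of forms gives
\[
\Omega^a(\log E)(-E)\cong Rh_*\big(\Omega^a(\log E')(-E')\big).
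\]
This is the Grothendieck dual of the statement $Rh_*\Omega^b(\log E')=\Omega^b(\log E)$ of \cite[Thm.~31.1]{MP}. Any two choices of $\bar U$ are dominated by a third. So $\FF_n$ is canonically independent of the choice, and the same holds after \'etale base change.

The addition map $\Sym^nV\times\Sym^{n'}V\to\Sym^{n+n'}V$ is \'etale on the locus of disjoint pairs. Over this locus, $U_{n+n'}(j)$ pulls back to $U_n(j)\times U_{n'}(j)$, and $\BB$ pulls back to the direct sum. A product of snc completions is an snc completion. Hence the K\"unneth formula identifies the pull-back of $\FF_{n+n'}$ with $\FF_n\boxtimes\FF_{n'}$. These identifications are associative and graded commutative, since they are all induced by products and pull-backs of forms. Now apply Lemma~\ref{lem:fact} from the appendix and put $\theta=1$.
\end{proof}

The substitution \eqref{eq:test} commutes with $\psi^k$. It sends $\sigma_\lambda$ to $\gamma_\lambda(B-V)\,\lambda_{-1}(B^*)/\lambda_{-1}(V^*)$. Let $\sum k_\lambda\sigma_\lambda$ be the coefficient of a monomial $z^at^\multi$ in $K$. Lemmas~\ref{lem:local} and~\ref{lem:int} give
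\[
\lambda_{-1}(B^*)\sum_\lambda k_\lambda\,\gamma_\lambda(B-V)\in R(\TT).
\]
Put $\alpha=0$ and $\xi_i=1-e^{-\beta_i}$. Then $\xi_1\cdots\xi_r\sum k_\lambda e_\lambda(\xi)\in\ZZ[[\xi]]$. So $k_\lambda\in\ZZ$ whenever $\lambda_1\le r$. As $m$ is arbitrary, the target statement of Theorem~\ref{thm:A} follows.

\subsection{Source integrality}
List $\eta$ in $X$ a second time, with a new variable $t'$. The preceding arguments apply unchanged, with $\Nm(\Sigma)$ in place of $\sum[\Sigma^T_\multi]\,t^\multi$. They give a series $\Theta'$ with $\Log\Theta'$ integral and $\Theta'|_{t'=0}=\Theta$.

The coefficient of $t'$ in $\Nm(\Sigma)$ is $\sum_\mzeta[\Sigma^S_{\eta,\eta\mzeta}\to N]\,t^\mzeta$. Also $\mS(Y\to N)=f_!\big(\mS(Y\to M)/\lambda_{-q}(T_f^*)\big)$. Therefore
\[
f_!\big(R_\eta/\lambda_{-q}(T_f^*)\big)=\frac{[t']\Theta'}{\Theta}=[t']\log\Theta'=[t']\Log\Theta' .
\]
By Lemma~\ref{lem:unique}, $R_\eta/\lambda_{-q}(T_f^*)$ has integer coefficients as a series in $z$, $t$ and the $\gamma_i$. We have
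\[
\lambda_{-q}(T_f^*)=(1-q)^l\sum_i(-1-u)^i\gamma_i .
\]
So $R_\eta$ has integer coefficients too. It contains no negative powers of $z$, by Proposition~\ref{pro:exist}. This completes the proof of Theorem~\ref{thm:A}. \qed

\section{Denominators}

Fix a prime $p$. Write $\val$ for the $p$-adic valuation and $\ds=\ds_p$. Put $d(\lambda)=l+|\lambda|$.

\subsection{The upper bound}
Define matrices $A$ and $C$ by
\[
\psi^p\sigma_\lambda=\sum_{\lambda'}A(\lambda',\lambda)\,\sigma_{\lambda'},\qquad \psi^pu^i=\sum_{i'}C(i',i)\,u^{i'}\quad(i\ge1).
\]
The estimates for $C$ below are congruences of Fleck type; compare \cite{Wa,SD}.

\begin{lemma}\label{lem:AC}
Let $d=d(\lambda)$ and $d'=d(\lambda')$. Nonzero entries satisfy $d'\ge d$ and $i'\ge pi$, and
\[
\val A(\lambda',\lambda)\ge\frac{pd-d'}{p-1},\qquad
\val C(i',i)\ge\frac{i'-pi}{p-1}+\max\Big(0,\ 1-\frac{\ds(i'-1)-\ds(i-1)}{p-1}\Big).
\]
\end{lemma}
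\begin{proof}
The coefficient of $\xi^k$ in $1-(1-\xi)^p$ has valuation at least $(p-k)/(p-1)$. So \eqref{eq:rep} gives
\[
\val A\ge-m+\frac{p(d+m)-(d'+m)}{p-1}=\frac{pd-d'}{p-1}.
\]
Next, $\psi^pu=u^p/(1+pu+\binom p2u^2+\dots+pu^{p-1})$. This gives $i'\ge pi$ and $\val C\ge(i'-pi)/(p-1)$.

For the remaining bound use $u^i=\sum_{k\ge1}\binom{k-1}{i-1}z^k$. Consider the polynomial
\[
Q(k)=p^{i-1}(i-1)!\sum_{j\le i'}C(j,i)\binom{k-1}{j-1},
\]
of degree less than $i'$. For $1\le k\le i'$, its value is $\prod_{0<j<i}(k-pj)$ if $p\mid k$, and $0$ otherwise. Split $\prod_{j=1}^{i'}(k-j)$ into the factors with $p\mid j$ and those with $p\nmid j$. The two products are monic and coprime modulo $p$. By the Chinese remainder theorem, $Q\in\ZZ_{(p)}[k]$. Its leading coefficient gives
\[
\val C(i',i)\ge\val((i'-1)!)-(i-1)-\val((i-1)!).
\]
Now use Legendre's formula $\val(n!)=(n-\ds(n))/(p-1)$.
\end{proof}

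Write $W=\sum W(\multi,\lambda,i)\,t^\multi\sigma_\lambda u^i$. By Proposition~\ref{pro:exist}, only the triples with $1\le i\le d(\lambda)$ occur. We call them {\em nodes}. By Corollary~\ref{cor:ssm}, $W(\multi,\lambda,d(\lambda))$ is, up to sign, the coefficient of $s_\lambda$ in $S_\multi/|\Aut(\multi)|$.

For $p\nmid k$ the operation $\psi^k$ has a $p$-integral matrix, by \eqref{eq:rep}. Hence Theorem~\ref{thm:A} shows that
\begin{equation}\label{eq:Dwork}
W-\frac1p\,\psi^pW=\sum_{p\nmid k}\frac1k\,\psi^kK\quad\text{has coefficients in }\ZZ_{(p)} .
\end{equation}
Draw an arrow from the node $(\multi,\lambda,i)$ to the node $(\multi^p,\lambda',i')$ with the weight $p^{-1}A(\lambda',\lambda)C(i',i)$, whenever this is nonzero. Here $\multi^p$ has all multiplicities multiplied by $p$. Along an arrow $i$ increases, so \eqref{eq:Dwork} can be iterated only finitely often. It shows that the coefficient at a node is a $\ZZ_{(p)}$-combination of the weights of the paths ending there. The weight of a path is the product of the weights of its arrows.

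Put $b=d(\lambda)-i\ge0$ at each node. By Lemma~\ref{lem:AC}, the valuation of an arrow is at least
\[
\frac{pb-b'}{p-1}-\min\Big(1,\ \frac{\ds(i'-1)-\ds(i-1)}{p-1}\Big).
\]
Consider a path of length $j$ from $(\multi_0,\lambda_0,i_0)$ to a node $(\multi,\lambda,D)$ with $D=d(\lambda)$. Suppose that its valuation is $-e<0$. Let $b_0,\dots,b_j$ be the values of $b$ along it. Since $b_j=0$, we have $\sum_{k<j}(pb_k-b_{k+1})\ge pb_0$. Adding the estimates of the arrows, we obtain
\begin{equation}\label{eq:path}
e\le j,\qquad \ds(i_0-1)+pb_0+e(p-1)\le\ds(D-1),\qquad p^ji_0\le D .
\end{equation}

If $\multi$ is nonempty, then $p^j$ divides all its multiplicities. So $e\le j$ proves Theorem~\ref{thm:B}(2).

For part (1), put $a=d(\lambda_0)-1=i_0-1+b_0$. We check \eqref{eq:ep}. Clearly $a\ge l-1$. Since $\ds(a)\le\ds(i_0-1)+b_0$, the third condition follows from \eqref{eq:path}. Let $a'=\lfloor(D-1)/p^e\rfloor$. By \eqref{eq:path},
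\[
a'\ge i_0-1,\qquad \ds(a')\ge\ds(D-1)-e(p-1)\ge\ds(i_0-1)+b_0 .
\]
Adding $1$ to an integer raises its digit sum by at most $1$. Hence $a'\ge i_0-1+b_0=a$, that is, $p^ea\le D-1$. Thus $e\le e_p(D)$, which is the upper bound.

\subsection{The lower bound}\label{s:lower}
Let $e=e_p(D)\ge1$. Take the test map $F$ with $m=e$ and all $\delta_i=\delta=p\delta'$, where $\delta'$ is large and prime to $p$. By \eqref{eq:test}, every $s_\lambda(F)$ is divisible by $p^e$. It is therefore enough to prove
\begin{equation}\label{eq:goal}
S_\varnothing(F)|_D\notin p\,\ZZ_{(p)}[\alpha,x].
\end{equation}
Let $\zeta\in\ZZ[[\alpha,x]]$ be the integral equivariant SSM class \cite{O1} of $\Gamma\setminus F(\MM)$. Up to degree $D$ we have $\log\zeta=S_\varnothing(F)$, by Lemma~\ref{lem:test} and Corollary~\ref{cor:ssm}. Let $\Omega$ be the set of linear forms $\sum k_i\alpha_i$ with $0\le k_i<p$, and put
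\[
g(h)=\prod_{\omega\in\Omega}(h+\omega),\qquad G_j=g(x_j),\qquad H=g(1).
\]
Modulo $p$ the polynomial $g$ is additive. The next lemma is an instance of the multiplicative transfer for the group $\mu_p^e$.

\begin{lemma}\label{lem:norm}
We have $\zeta\equiv\zeta_0^{\delta'^e}\pmod p$, where $\zeta_0=1-\prod_{j=1}^l G_j/(H+G_j)$.
\end{lemma}
\begin{proof}
Let $\Gamma'\subset\Gamma$ be the open set where $\phi_1,\dots,\phi_e$ have $\delta^e$ distinct common zeros. Let $\pi_n:\Gamma_n\to\Gamma'$ be the finite \'etale cover parametrizing $n$-element subsets $J$ of these zeros. The last $l$ components of $\phi$ give a section of the bundle $\mathcal N_n$ with fibre $\bigoplus_j\C_{x_j}\otimes\C^J$. This section is transversal to zero, because the monomials with all exponents less than $\delta$ span the functions on the zeros. Inclusion--exclusion gives
\[
\zeta|_{\Gamma'}=\sum_n(-1)^n\pi_{n*}\big(\eu(\mathcal N_n)/c(\mathcal N_n)\big).
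\]

The point $(w_1^\delta-1,\dots,w_e^\delta-1,0,\dots,0)\in\Gamma'$ is fixed by $G=\mu_p^e\times(\C^*)^l$. Restrict to this point and this group. The integral Chow ring of $BG$, reduced modulo $p$, is $\mathbb F_p[\alpha,x]$, so the left side becomes $\zeta\bmod p$. The right side becomes a sum over the $G$-orbits of subsets $J\subset\mu_\delta^e$.

An orbit with stabilizer $G'\ne G$ contributes a transfer from $G'$. Restriction from $BG$ to $BG'$ is surjective on Chow rings, since both rings are generated by characters. By the projection formula this transfer is divisible by the index of $G'$, hence by $p$.

The fixed subsets are the unions of $\mu_p^e$-orbits in $\mu_\delta^e$. There are $\delta'^e$ such orbits, all free. The regular representation of $\mu_p^e$ has Chern roots $\Omega$. So each orbit contained in $J$ contributes the factor $(-1)^{p^e}\prod_jg(x_j)/g(1+x_j)$. Finally, $(-1)^{p^e}\equiv-1$ and $g(1+x_j)\equiv H+G_j$.
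\end{proof}

Since $p^k/k\in p\ZZ_{(p)}$ for all $k\ge1$, the lemma gives $\log\zeta\equiv\delta'^e\log\zeta_0$ modulo $p\,\ZZ_{(p)}[[\alpha,x]]$. Write
\[
\log\Big(1-\prod_j\frac{x_j}{1+x_j}\Big)=\sum_{\mathbf k}b_{\mathbf k}x^{\mathbf k}.
\]
Let $H_d\in\ZZ[\alpha]$ be the part of $H^{-d}$ of degree $D-p^ed$. Then
\[
(\log\zeta_0)|_D=\sum_{\mathbf k}b_{\mathbf k}\,H_{|\mathbf k|}\,G_1^{k_1}\cdots G_l^{k_l}.
\]
As $g$ is monic, the monomials in the $G_j$ are part of a $\ZZ[\alpha]$-basis of $\ZZ[\alpha,x]$. For $d\ge l$ and $\mathbf k=(d-l+1,1,\dots,1)$, the coefficient $b_{\mathbf k}$ is $\pm1$ if $l\ge2$, and $\pm1/d$ if $l=1$. In both cases $\val b_{\mathbf k}\le0$. So \eqref{eq:goal} follows from the next lemma.

\begin{lemma}
There is $d\ge l$ with $H_d\not\equiv0\pmod p$.
\end{lemma}
\begin{proof}
Work modulo $p$, and put $n=D-1$. The polynomial $H_d$ is the coefficient of $h^{-D}$ in the expansion of $g(h)^{-d}$ at $h=\infty$. Since $g$ is additive, $g'$ is a nonzero constant in $h$, and
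\[
\sum_{d\ge1}\frac{g(x)^{d-1}}{g(h)^d}=\frac1{g(h-x)}=\frac1{g'(0)}\sum_{\omega\in\Omega}\frac1{h-x-\omega}.
\]
The coefficient of $h^{-D}$ gives
\begin{equation}\label{eq:Carlitz}
g'(0)\sum_{d\ge1}H_d\,g(x)^{d-1}=\sum_{\omega\in\Omega}(x+\omega)^n .
\end{equation}
If $H_d=0$ for all $d\ge l$, then the left side contains no power $x^k$ with $k\ge p^e(l-1)$.

Use the base $p$ expansion to write $n$ as a sum of $\ds(n)$ powers of $p$. Split the $e(p-1)$ smallest summands into $e$ groups of $p-1$, with sums $n_1,\dots,n_e$. Let $n_0$ be the sum of the remaining ones.

If $n_0<k\le n$, then adding $k-n_0$ to $n_0$ produces no carries, so $\ds(k)>\ds(n_0)$. Thus $n_0$ is the largest integer not exceeding $n$ whose digit sum is at most $\ds(n)-e(p-1)$. With $a$ as in \eqref{eq:ep}, this gives $n_0\ge p^ea\ge p^e(l-1)$.

Each of $n_1,\dots,n_e$ is a positive multiple of $p-1$. So the coefficient of $x^{n_0}\alpha_1^{n_1}\cdots\alpha_e^{n_e}$ on the right side of \eqref{eq:Carlitz} is
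\[
(-1)^e\binom n{n_0,n_1,\dots,n_e}.
\]
It is nonzero modulo $p$, because the sum $n_0+\dots+n_e$ has no carries. This is a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{thm:B}. \qed

\section{Appendix: Factorization}

The following lemma is due to Okounkov \cite[Lemma~5.3.4]{Ok}, and a detailed proof was given by Rennemo \cite{Re}. We include a proof of the graded form used above.

\begin{lemma}\label{lem:fact}
Let $\FF_n$ be $\TT$-equivariant $\ZZ/2$-graded sheaves on $\Sym^nV$, with $\FF_0=\C$. Suppose that each $\FF_n$ is further graded by monomials in $z^{\pm1}$ and $t$, with coherent pieces and with powers of $z$ bounded below. Suppose that, over the locus of disjoint pairs, we are given associative and graded commutative isomorphisms between $\FF_n\boxtimes\FF_{n'}$ and the pull-back of $\FF_{n+n'}$, preserving all this structure. Then all coefficients of
\[
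\lambda_{-1}(V^*)\,\Log\sum_n\chi(\FF_n)\,\theta^n
\]
lie in $R(\TT)$. Here $\psi^k\theta=\theta^k$.
\end{lemma}
\begin{proof}
Let $\Pi_n$ be the lattice of set partitions of $\{1,\dots,n\}$, with least element $\hat0$ and greatest element $\hat1$. Let $C_k$ be the sum, over $n\ge1$, of the Frobenius characters of the sets of chains $\hat0=\pi_0<\dots<\pi_k=\hat1$ in $\Pi_n$. Plethysm with $\Exp-1$ allows $\pi_0$ to be arbitrary, so $C_k[\Exp(x)-1]=(C_k+C_{k+1})[x]$. Telescoping gives Joyal's formula \cite{Jo}
\[
\Log(1+x)=\sum_k(-1)^kC_k[x].
\]
For $\pi\in\Pi_n$ let $\FF_\pi$ be the pull-back to $V^n$ of $\boxtimes_{J\in\pi}\FF_{|J|}$. By Joyal's formula, the coefficient of $\theta^n$ in the plethystic logarithm is the $S_n$-invariant part of $\chi(\Lambda)$, where
\[
\Lambda=\sum_k(-1)^k\bigg[\bigoplus_{\pi_0<\dots<\pi_k=\hat1}\FF_{\pi_0}\bigg].
\]
We treat one monomial in $z$ and $t$ at a time, so $\Lambda$ lies in the Grothendieck group $G_0^{\TT\times S_n}(V^n)$ of equivariant coherent sheaves. It suffices to show that $\Lambda$ is pushed forward from the small diagonal $V$. Indeed, equivariant coherent sheaves on $V$ have Euler characteristics in $R(\TT)/\lambda_{-1}(V^*)$.

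For $v\in V^n$ let $\tau_v\in\Pi_n$ record which coordinates coincide. Take one copy of $V^n$ for each $\pi$. Glue the copies $\pi$ and $\pi'$ along the open set where $\pi\wedge\tau_v=\pi'\wedge\tau_v$. This gives a Noetherian, non-separated scheme $Y$ with an action of $\TT\times S_n$. On each overlap, both $\FF_\pi$ and $\FF_{\pi'}$ are identified with $\FF_{\pi\wedge\pi'}$. By associativity and commutativity, the $\FF_\pi$ glue to an equivariant sheaf on $Y$. The formula for $\Lambda$ makes sense for any equivariant coherent sheaf on $Y$, and it defines a homomorphism
\[
\Lambda:G_0^{\TT\times S_n}(Y)\to G_0^{\TT\times S_n}(V^n).
\]

Let $\Delta_\tau=\{v:\tau_v\ge\tau\}$, and let $Y_\tau\subset Y$ be its preimage. The rule $(v,\pi)\mapsto(v,\pi\wedge\tau)$ defines a morphism $Y_\tau\to\Delta_\tau\times\{\rho:\rho\le\tau\}$. It is an isomorphism over the open stratum $\tau_v=\tau$. By the localization sequence and induction on the strata, $G_0^{\TT\times S_n}(Y)$ is generated by the following classes. Choose $\rho\le\tau$, with common stabilizer $S\subset S_n$, and a $\TT\times S$-equivariant coherent sheaf $\mathcal H$ on $\Delta_\tau\times\{\rho\}$. Pull $\mathcal H$ back to $Y_\tau$ and induce to $S_n$.

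The image of this generator under $\Lambda$ is induced from $\mathcal H\otimes\Xi$. Here $\Xi$ is the alternating sum of the permutation representations of $S$ on the chains $\pi_0<\dots<\pi_k=\hat1$ with $\pi_0\wedge\tau=\rho$. For $s\in S$ let $\mu_s$ be the M\"obius function of the lattice $\Pi_n^s$ of $s$-invariant partitions. By Hall's theorem, the trace of $s$ on $\Xi$ is
\[
\sum_{\pi\in\Pi_n^s,\ \pi\wedge\tau=\rho}\mu_s(\pi,\hat1).
\]
If $\tau\ne\hat1$, this vanishes by Weisner's theorem \cite[Cor.~3.9.3]{St}, applied to the interval $[\rho,\hat1]$ of $\Pi_n^s$. So only $\tau=\hat1$ contributes, and $\Delta_{\hat1}$ is the small diagonal.
\end{proof}

\end{document}
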